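\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dip}[2]{\langle\!\langle #1,#2\rangle\!\rangle}
\newcommand{\wick}[1]{\mathopen{:}#1\mathclose{:}}
\newcommand{\qA}{q_{\mathrm{AMP}}}
\newcommand{\qI}{q_{\mathrm{IT}}}
\DeclareMathOperator{\Var}{Var}
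\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator*{\avg}{avg}

\title{From Estimation to Fisher Information:\\ A Computational Cram\'er--Rao Bound for the Spiked Wigner Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how well one can distinguish two spiked Wigner models whose priors and signal-to-noise ratios differ by order $n^{-1/2}$, with or without a bound on runtime. To each stable fixed point $q$ of state evolution we attach an explicit Fisher information $I(q)$. For any class of algorithms whose best overlap with the spike is $q$, we prove that the optimal ROC curve is that of a Gaussian shift by $\sqrt{I(q)}$, and that the local minimax variance for estimating the parameter is $1/I(q)$.

For unrestricted algorithms, this identifies the information in the model at almost every signal-to-noise ratio. For polynomial time, it gives a Cram\'er--Rao bound with a sharp constant, assuming only the standard conjecture that approximate message passing has optimal mean squared error. The two answers can differ by a constant factor. This extends the program of Nagda--Wein (2026) to planted-versus-planted testing and to the regime where the spike can be recovered. The proof is a black-box reduction: the leave-one-out influence of a test that beats the bound reveals a new direction correlated with the spike.
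\end{abstract}

\tableofcontents

\section{Introduction}

In a smooth parametric model, the Fisher information determines the best tradeoff between type I and II errors for nearby parameters, and also the smallest asymptotic variance of an estimator. Both optima are attained by the likelihood. In a high-dimensional model with latent variables, however, the likelihood is a sum of exponentially many terms. We ask what the Fisher information of such a model is, and how much of it an efficient algorithm can use. We answer both questions for the spiked Wigner model.

\subsection{Testing between nearby spiked Wigner models}

\begin{definition}[Spiked Wigner model and local alternatives]
Fix a finite set $\cS\subset\R$ with $|\cS|\ge2$. A parameter is a pair $\theta=(\lambda,\pi)$, where $\lambda>0$ and $\pi$ is a distribution with support $\cS$. Under $\PP_\theta$ we observe
\[
Y_{ij}=\frac{\lambda}{\sqrt n}\,x_ix_j+W_{ij},\qquad 1\le i<j\le n,
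\]
where the $x_i\sim\pi$ and $W_{ij}\sim\cN(0,1)$ are independent. A \emph{direction} is a pair $\delta=(b,\psi)$ with $b\in\R$, $\psi:\cS\to\R$ and $\E_\pi\psi=0$. It defines the parameters
\[
\theta_t:=\Big(\lambda+\frac{tb}{\sqrt n},\ \Big(1+\frac{t\psi}{\sqrt n}\Big)\pi\Big).
\]
The direction is \emph{admissible} if $\pi$ is not symmetric about $0$, or if $\psi$ is even.
\end{definition}

Admissibility is needed because $x$ and $-x$ produce the same data. We write $m_2:=\E_\pi x^2$.

Our task is to test $\PP_{\theta_0}$ against $\PP_{\theta_1}$. The entries of $Y$ are dependent under both hypotheses. We say that the \emph{optimal ROC curve} for a class of tests is $\phi$ if two statements hold. First, every test $A$ in the class has
\[
\PP_{\theta_1}(A=1)\le\phi\big(\PP_{\theta_0}(A=1)\big)+o(1).
\]
Second, for each $\alpha\in(0,1)$ and $\tau>0$, some test in the class has size at most $\alpha$ and power at least $\phi(\alpha)-\tau$ for all large $n$. With $\Phi$ the standard normal CDF, the curves that arise will be
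\[
\phi_I(\alpha):=\Phi\big(\Phi^{-1}(\alpha)+\sqrt I\big).
\]

To describe $I$, consider for $q\ge0$ the scalar channel
\[
y=\lambda qx+\sqrt q\,z,\qquad (x,z)\sim\pi\otimes\cN(0,1),
\]
and put $\eta:=\E[x\mid y]$, $v:=\Var(x\mid y)$ and $\hat\psi:=\E[\psi(x)\mid y]$. The \emph{state evolution} map is $\Psi(q):=\E\eta^2$. Its derivative is $\mu:=\lambda^2\E v^2$~\cite{GWSV}. A fixed point $q=\Psi(q)$ is \emph{stable} if $\mu<1$. At a stable fixed point, define
\begin{equation}\label{eq:I}
\boxed{\;I(q):=\E\hat\psi^2+\frac{\big(bq+\lambda\,\E[\eta\Cov(\psi(x),x\mid y)]\big)^2}{1-\lambda^2\,\E[v^2-\eta^2v]}-\frac{b^2q^2}{2}.\;}
\end{equation}
This is a nonnegative quadratic form in $\delta$ (Lemma~\ref{lem:decomp}), and $I(0)=0$. The first term is the information that $n$ independent copies of the scalar channel would carry about the prior. The other terms account for the change in $\lambda$ and for the dependence between coordinates.

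Two fixed points are distinguished. The maximizer $\qI$ of $q\mapsto\int_0^q(\Psi(s)-s)\,ds$ gives the Bayes-optimal mean squared error $m_2^2-\qI^2$ for estimating $xx^\top/n$~\cite{Barbier,LM}. The smallest fixed point with $\mu\le1$, denoted $\qA$, gives the error $m_2^2-\qA^2$ of approximate message passing (AMP)~\cite{BM,MV}. For sparse priors there is a \emph{hard phase} in which $\qA<\qI$. The following conjecture is standard~\cite{LKZ,LM}, and its analogue for polynomials of degree $o(n)$ is a theorem~\cite{FJSW}.

\begin{conjecture}[Optimality of AMP]\label{conj}
If $\qA$ is stable, then every polynomial-time estimator $\hat X$ satisfies $\liminf_n\E\|\hat X-xx^\top/n\|_F^2\ge m_2^2-\qA^2$.
\end{conjecture}

\begin{theorem}[Main result for spiked Wigner]\label{thm:main}
Fix $\pi$. For almost every $\lambda>0$, both $\qI$ and $\qA$ are stable and the following hold.
\begin{enumerate}[label=(\alph*)]
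\item \textbf{Unconditional:} In every admissible direction, the optimal ROC curve among all tests is $\phi_{I(\qI)}$. Moreover, $\log(d\PP_{\theta_1}/d\PP_{\theta_0})(Y)$ converges in law under $\PP_{\theta_0}$ to $\cN(-I(\qI)/2,\,I(\qI))$.
\item \textbf{Conditional:} Assuming Conjecture~\ref{conj}, in every admissible direction the optimal ROC curve among polynomial-time tests is $\phi_{I(\qA)}$.
\item \textbf{Gap:} Suppose $\qA<\qI$. If $\qA=0$, or if the admissible $\psi$ form a space of dimension at least two, then $I(\qA)<I(\qI)$ in some admissible direction.
\end{enumerate}
\end{theorem}

Conjecture~\ref{conj} concerns only the leading order of the estimation error. Part (b) deduces from it the exact behavior of efficient algorithms at the scale of the central limit theorem.

\subsection{Computational Cram\'er--Rao bound}

Parts (a) and (b) are instances of one theorem about an arbitrary class $\cC$ of algorithms that is closed under polynomial-time reductions (Section~\ref{sec:model}).

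\begin{definition}[Optimal overlap]\label{def:opt}
The class $\cC$ has \emph{optimal overlap $q$ at $\theta$} if, under $\PP_\theta$,
\begin{enumerate}[label=(O\arabic*)]
\item some algorithm in $\cC$ outputs a unit vector $w$ with $\ip wx^2/n\to q$ in probability, and
\item every estimator $\hat X$ in $\cC$ satisfies $\liminf_n\E\|\hat X-xx^\top/n\|_F^2\ge m_2^2-q^2$.
\end{enumerate}
\end{definition}

By the implicit function theorem, a stable fixed point at $(\lambda,\pi)$ extends to a continuous branch $q(\lambda')$ of stable fixed points at $(\lambda',\pi)$.

\begin{theorem}[Computational Cram\'er--Rao bound]\label{thm:general}
Let $q$ be a stable fixed point at $\theta=(\lambda,\pi)$. Suppose $\cC$ has optimal overlap $q(\lambda')$ at $(\lambda',\pi)$ for all $\lambda'$ in a neighborhood of $\lambda$. Fix an admissible direction and let $I=I(q)$.
\begin{enumerate}[label=(\roman*)]
\item The optimal ROC curve for $\cC$ is $\phi_I$.
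\item For each $K>0$, every estimator $\hat t$ in $\cC$ satisfies
\[
\liminf_n\,\sup_{|t|\le K}\E_{\theta_t}(\hat t-t)^2\ge\frac1{I+10/K^2}.
\]
\item If $I>0$, then for all $K,\tau>0$ some estimator $\hat t$ in $\cC$ satisfies
\[
\limsup_n\,\sup_{|t|\le K}\E_{\theta_t}(\hat t-t)^2\le\frac1I+\tau.
\]
\end{enumerate}
\end{theorem}

The lower bounds place no stability or degree restriction on the algorithm. In particular, a test that beats $\phi_{I(\qA)}$ by a constant at a single point yields an estimator that beats AMP at a slightly larger $\lambda$. The estimator makes polynomially many calls to the test.

\subsection{Proof overview}

Let $\beta(t)$ be the acceptance probability of a test under $\theta_t$. Then $\beta'(t)$ is the covariance of the test with the score of the complete data $(x,Y)$. We split this score into a part of variance $I(q)$, which algorithms in $\cC$ can compute, and a part that is uncorrelated with all of them.

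\paragraph{Step 1: from the fixed point to a decomposition of the score.}
We work with polynomials in $(x,W)$ indexed by trees. Stability gives a unique limiting tree polynomial that solves the cavity equation at $q$. With it we write the score as a sum of two terms. The first has variance $I(q)$. The second is a sum over vertices of quantities that have mean zero given the cavity field at the vertex.

\paragraph{Step 2: from optimal estimation to the cavity field.}
Fix all of $Y$ except one row, and regard an algorithm as a function of that row. After smoothing, it depends strongly on only a bounded number of directions, and these can be found by sampling. By (O2), none of them correlates with the part of the spike that $w$ misses. Hence no statistic in $\cC$ knows more about a vertex than its cavity field does. A contraction argument then shows that the black box $w$ must be close to the tree polynomial of Step 1.

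\paragraph{Step 3: from tests to single vertices.}
We average the test over random $n$-vertex submatrices of an instance with $(1+\eps)n$ vertices. Its error rates do not change, but deleting a vertex now changes its value by only $O(n^{-1/2})$. This change, multiplied by $\sqrt n$, is a statistic to which Step 2 applies. So the second term of the score contributes nothing to $\beta'$.

\paragraph{Step 4: from an estimator to an optimal statistic.}
We run $w$ on most of the vertices and form vertex and edge averages on the rest. We have no rate of convergence for the overlap of $w$, so we choose a combination whose mean is insensitive to that overlap to first order. Averaging over splits recovers the first term of the score.

\subsection{Relation to prior work}

\paragraph{Comparison to Nagda--Wein~\cite{NW}.}
Moitra and Wein~\cite{MoW} raised the problem of computationally optimal ROC curves. Building on~\cite{MoW,NR}, Nagda and Wein showed that, against a pure noise null and below the spectral threshold, any improvement on linear spectral statistics can be boosted to strong detection. They asked whether their approach extends to planted-versus-planted problems, and noted that estimation does not appear to obey the same dichotomy.

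We borrow from~\cite{NR,NW} the idea of spending a little signal strength to smooth an arbitrary test. Their proofs then use the spectral decomposition of a product null, which we do not have. The conclusion also has to change. Our hypotheses are contiguous at every $\lambda$, so nothing can be boosted to strong detection, yet Theorem~\ref{thm:main} exhibits distinct nontrivial curves. Here the optimal curve is selected by the fixed point that estimators can reach. Low-degree thresholds for other planted-versus-planted problems are studied in~\cite{SGSW}.

\paragraph{Comparison to work on parameter estimation.}
Learning parameters from the Bethe free energy is a standard proposal in statistical physics~\cite{DKMZ}, and consistent empirical Bayes methods for PCA appear in~\cite{ZSF}. Lee and Deb~\cite{LD} find the limiting Fisher information for a prior in linear regression with $p\ll n^{2/3}$ variables. Ghandali~\cite{Gha} states a Cram\'er--Rao inequality for linear classes of statistics, such as low-degree polynomials, in the sparse block model. We are not aware of an earlier proof of~\eqref{eq:I}, or of a sharp information bound in this model that applies to all polynomial-time procedures.

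\paragraph{Techniques.}
Tree polynomials and their Gaussian limits are familiar from the study of AMP~\cite{MW,JP} and of generalized $U$-statistics~\cite{JN}. We prove the versions we need. Using a function of the latent variables as a dual certificate follows the spirit of~\cite{SW,FJSW}. The contraction under $\mu<1$ is the mechanism of Bolthausen's construction~\cite{Bol}. Step 4 uses Neyman orthogonality and cross-fitting, as in~\cite{DML}.

\subsection{Discussion and future directions}

The polynomial-time statements are conditional on Conjecture~\ref{conj}. We do not derive that conjecture from planted clique, and we do not treat random regular graphs. The related questions in~\cite{NW} are not settled here. Our analysis is for rank one and excludes marginal fixed points, where $\mu=1$. In higher rank the overlap is a matrix, and Step 4 would have to control its antisymmetric part too.

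\subsection{Organization}

Section~\ref{sec:background} sets up conventions and tree polynomials. Section~\ref{sec:steps} carries out the four steps. Section~\ref{sec:general} proves Theorem~\ref{thm:general}, and Section~\ref{sec:app} deduces Theorem~\ref{thm:main}. The facts about trees are proved in Appendix~\ref{app}.

\section{Notation and Background}\label{sec:background}

\subsection{Conventions}

We call indices $i\in[n]$ \emph{vertices} and extend $Y$ and $W$ symmetrically. We write $\avg$ for an arithmetic mean and $\|\cdot\|_2$ for the $L^2$ norm of a random variable at finite $n$.

A sequence of parameters is \emph{near} $\theta$ if it equals $\theta+O(n^{-1/2})$. The likelihood ratio of $(x,Y)$ with respect to $\PP_\theta$ then has second moment at most $(1+O(1/n))^n e^{O(1)}=O(1)$. Thus events of small probability under $\theta$ have small probability under any sequence near $\theta$. We refer to this as \emph{contiguity}.

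A function $G(x,\cdot)$ is \emph{regular} if it is smooth and all its derivatives grow at most polynomially. We write $\partial G$ for the derivative with $x$ held fixed. For $q>0$, the functions $\eta,v,\hat\psi$ of $y$ are bounded and regular, with
\[
\eta'=\lambda v,\qquad \hat\psi'=\lambda\Cov(\psi(x),x\mid y).
\]

\subsection{Model of computation}\label{sec:model}

As in~\cite{NW}, algorithms use exact real arithmetic and can sample Gaussians. Constants such as $\lambda$ and $\pi$ may be hard-coded. A \emph{class} $\cC$ is a set of randomized algorithms that contains every polynomial-time procedure with oracle access to finitely many members of $\cC$, called on instances with $O(n)$ vertices. Examples are polynomial time, time $\exp(o(n))$, and all measurable procedures.

\subsection{Tree polynomials}

A \emph{tree} $\alpha$ is a finite rooted tree with a function $f_a:\cS\to\R$ at each vertex $a$. Its \emph{grade} $|\alpha|$ is its number of edges. Define
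\[
Z_{\alpha,i}:=n^{-|\alpha|/2}\sum_{\iota}\ \prod_{ab\in\alpha}W_{\iota(a)\iota(b)}\prod_{a}f_a(x_{\iota(a)}),
\]
where $\iota$ ranges over injections of the vertices into $[n]$ that send the root to $i$.

The limits of these variables live on a space carrying $x\sim\pi$ and an independent isonormal process $\xi$. That is, $\xi$ is a centered Gaussian process with $\E[\xi(\varphi)\xi(\varphi')]=\ip\varphi{\varphi'}:=\E[\varphi\varphi']$. Its indices are random variables on the same space. To construct it, start with $H_0=L^2(\pi)$. Given $H_k$, extend $\xi$ to $H_k$ using fresh Gaussians, and let $H_{k+1}$ be the square-integrable functions of $x$ and $\xi(H_k)$.

If the root of $\alpha$ carries $f$ and has branches $\alpha_1,\dots,\alpha_k$, put
\[
[\alpha]:=f(x)\,\wick{\xi([\alpha_1])\cdots\xi([\alpha_k])},
\]
where the colons denote the Wick product~\cite{Jan}. Let $\cT_j$ be the finite-dimensional span of the trees of grade $j$. Let $\cT$ be the span of all trees, and let $H$ be its closure in $L^2$, with norm $\|\cdot\|$. The space $\cT$ is closed under products and under $\xi$. By Hermite expansion, $H$ contains every square-integrable $G(x,\xi(\varphi_1),\dots,\xi(\varphi_k))$ with $\varphi_a\in H$. The spaces $\cT_j$ are orthogonal. We write $\rho_j$ for the components of $\rho\in H$, and $\rho_{\le d}$ for its truncation.

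The map $[\alpha]\mapsto Z_{\alpha,i}$ extends linearly to $\cT$ (Appendix~\ref{app}). For $\rho\in\cT$ we write $Z_\rho\in\R^n$ for the resulting vector, and
\[
S_\rho:=\frac1{\sqrt n}\sum_{i=1}^n\big(Z_{\rho,i}-\E Z_{\rho,i}\big).
\]

We use two operations on trees, both extended to $H$ grade by grade. The \emph{derivative} cuts one edge at the root:
\[
D[\alpha]:=\sum_{c=1}^k[\alpha\setminus\alpha_c]\otimes[\alpha_c].
\]
We write $D^\ell$ for $\ell$ applications of $D$, each to the last tensor factor, and $\mathsf R$ for reversal of the tensor factors. The \emph{graft} $[\alpha]\diamond[\alpha']$ attaches $\alpha'$ as a new branch at the root of $\alpha$.

\begin{lemma}[Limits of tree polynomials]\label{lem:trees}
Suppose the prior converges to $\pi$.
\begin{enumerate}[label=(\roman*)]
\item The joint moments of $(Z_{\rho,i})_{\rho\in\cT}$ converge to those of $(\rho)_{\rho\in\cT}$. Also $Z_{\rho,i}Z_{\rho',i}-Z_{\rho\rho',i}\to0$ and $\|Z_\rho\|^2/n\to\|\rho\|^2$ in $L^2$.
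\item The family $(S_\rho)_{\rho\in\cT}$ converges, with all moments, to a centered Gaussian family with covariance
\begin{equation}\label{eq:path}
\dip\rho{\rho'}:=\Cov(\rho,\rho')+\sum_{\ell\ge1}\ip{D^\ell\rho}{\mathsf RD^\ell\rho'}.
\end{equation}
Different grades are orthogonal for this form, and $\dip\rho\rho\le(j+1)\|\rho\|^2$ on $\cT_j$.
\item For $\varphi,\varphi'\in\cT$ we have $S_{\varphi\diamond\varphi'}=S_{\varphi'\diamond\varphi}$. If $\varphi\in\cT_j$, then $\|\varphi\diamond\varphi'\|\le\sqrt{j+1}\,\|\varphi\|\|\varphi'\|$.
\item For $\varphi,\varphi'\in H$ and a regular $G=G(x,\xi(\varphi))$,
\[
DG=\partial G\otimes\varphi,\qquad G\diamond\varphi'=G\,\xi(\varphi')-\ip\varphi{\varphi'}\,\partial G.
\]
\end{enumerate}
\end{lemma}

We also use~\eqref{eq:path} for $\rho,\rho'\in H$ with $\sum_\ell\|D^\ell\rho\|^2$ and $\sum_\ell\|D^\ell\rho'\|^2$ finite. By absolute convergence, it then equals $\sum_j\dip{\rho_j}{\rho'_j}$.

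A sequence of random variables $V_n$ \emph{realizes} $\varphi\in H$, written $V_n\rightsquigarrow\varphi$, if
\[
\limsup_n\|V_n-Z_{\rho,n}\|_2\le\|\varphi-\rho\|\qquad\text{for all }\rho\in\cT.
\]
By the triangle inequality, it suffices that the left side tends to $0$ along one sequence $\rho\to\varphi$.

\begin{lemma}[Functions of realized fields]\label{lem:realize}
Let $\varphi_1,\dots,\varphi_k\in H$ be orthonormal. Suppose $(z_1,\dots,z_k)$ is standard Gaussian and independent of $x_n$ for each $n$, and $z_a\rightsquigarrow\xi(\varphi_a)$. Then $G(x_n,z_1,\dots,z_k)\rightsquigarrow G(x,\xi(\varphi_1),\dots,\xi(\varphi_k))$ for every regular $G$.
\end{lemma}

\section{General Reduction Proofs}\label{sec:steps}

\subsection{From the fixed point to a decomposition of the score}\label{sec:decomp}

In this subsection $q>0$ is a stable fixed point. We will use the inequality
\begin{equation}\label{eq:contract}
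\E\big(f(z)-f(z')\big)^2\le\E f'(z)^2\cdot\E(z-z')^2,
\end{equation}
valid for centered, jointly Gaussian $z,z'$ of equal variance. It follows from the Hermite expansion of $f$ and the bound $1-r^k\le k(1-r)$ for $|r|\le1$.

On the sphere $\{\varphi\in H:\|\varphi\|^2=q\}$, define
\[
\mathsf M\varphi:=\eta\big(\lambda qx+\xi(\varphi)\big).
\]
Since $\Psi(q)=q$, this map preserves the sphere. By~\eqref{eq:contract}, applied conditionally on $x$, it is a contraction with constant $\sqrt\mu$. We denote its unique fixed point also by $\eta$ and set
\[
y:=\lambda qx+\xi(\eta).
\]
Then $(x,y)$ has the law of the scalar channel, and $\eta=\E[x\mid y]$. In particular $\ip\eta x=q$ and $\ip\eta{x-\eta}=0$. So
\[
\zeta_1:=\frac{\xi(\eta)}{\sqrt q},\qquad\zeta_2:=\frac{\xi(x-\eta)}{\sqrt{m_2-q}}
\]
are independent standard Gaussians, independent of $x$. Here $m_2-q=\E v>0$.

For a regular $G(x,y)$, Lemma~\ref{lem:trees}(iv) gives $D^\ell G=\partial G\otimes(\lambda v)^{\otimes(\ell-1)}\otimes\eta$. Since $\|\lambda v\|^2=\mu<1$, the series~\eqref{eq:path} is geometric. Thus, for regular $G$ and $\tilde G$,
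\begin{equation}\label{eq:cov}
\dip G{\tilde G}=\Cov(G,\tilde G)+\frac{\E[\eta\,\partial G]\;\E[\eta\,\partial\tilde G]}{1-\mu}.
\end{equation}

The score of $(x,Y)$ in direction $\delta$ is
\[
\frac1{\sqrt n}\sum_i\psi(x_i)+\frac bn\sum_{i<j}W_{ij}x_ix_j=S_\sigma,\qquad\text{where}\quad\sigma:=\psi(x)+\frac b2\,x\diamond x.
\]
To decompose it, define
\begin{gather*}
\kappa:=\lambda^2\E[v^2-\eta^2v]\le\mu,\qquad \chi:=\eta y-\lambda q(v+\eta^2),\qquad h:=\hat\psi+\frac b2\chi,\\
\gamma:=\frac{\E[\eta h']}{1-\kappa},\qquad \rho^*:=h+\lambda\gamma\,\eta\cdot(x-\eta).
\end{gather*}

\begin{lemma}[Decomposition of the score]\label{lem:decomp}
There is a regular $g=g(x,\zeta_1,\zeta_2)$ with $\E[g\mid y]=0$ such that
\begin{equation}\label{eq:split}
S_\sigma=S_{\rho^*_{\le d}}+S_{g_{\le d}}\qquad\text{for every }d\ge1.
\end{equation}
Moreover $\E[\eta\chi']=q(1+\kappa)$, and
\begin{equation}\label{eq:norms}
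\dip{\rho^*}{\rho^*}=\E h^2+\gamma^2(1-\kappa)=I(q)=\dip{\rho^*}\sigma.
\end{equation}
The grade-one contribution to $\dip{\rho^*}\sigma$ is $bq\gamma$.
\end{lemma}

\begin{proof}
Put $\tilde\sigma:=\sigma+\frac b2(x\diamond\eta-\eta\diamond x)$. By Lemma~\ref{lem:trees}(iii), $S_{\tilde\sigma_{\le d}}=S_\sigma$ for $d\ge1$. By Lemma~\ref{lem:trees}(iv),
\[
\tilde\sigma=\psi(x)+\frac b2\Big[(x-\eta)\,\xi(x-\eta)+(2x-\eta)\,\xi(\eta)+\lambda qv\Big].
\]
Now $\xi(x-\eta)$ is independent of $(x,y)$, and $\xi(\eta)=y-\lambda qx$. Hence $\E[\tilde\sigma\mid y]=h=\E[\rho^*\mid y]$. So $g:=\tilde\sigma-\rho^*$ satisfies~\eqref{eq:split} and $\E[g\mid y]=0$.

For regular $f(y)$, Gaussian integration by parts gives $\E[yf]=\lambda q\E[\eta f]+q\E f'$. Applying this to $\eta f$ yields
\begin{equation}\label{eq:stein}
\E[\chi f]=q\,\E[\eta f'].
\end{equation}
In particular $\E h=0$. Next, $\chi'=\eta+\lambda vy-\lambda q(v'+2\lambda\eta v)$. Integration by parts with $f=\eta v$ then gives $\E[\eta\chi']=q(1+\kappa)$. With $B:=bq$ and $C:=\E[\eta\hat\psi']$, it follows that
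\begin{equation}\label{eq:gamma}
\gamma(1-\kappa)=B+C-\tfrac12B(1-\kappa).
\end{equation}

Since $\partial\rho^*=h'+\lambda^2\gamma v(x-2\eta)$, we have $\E[\eta\,\partial\rho^*]=\gamma(1-\mu)$ and $\E[x\,\partial\rho^*]=\gamma$. By~\eqref{eq:cov},
\[
\dip{\rho^*}{\rho^*}=\E h^2+\lambda^2\gamma^2\E[\eta^2v]+\gamma^2(1-\mu)=\E h^2+\gamma^2(1-\kappa).
\]
By~\eqref{eq:stein}, $\E h^2=\E[h\hat\psi]+\frac12B\gamma(1-\kappa)$ and $\E[h\hat\psi]=\E\hat\psi^2+\frac12BC$. Using~\eqref{eq:gamma} twice,
\[
\dip{\rho^*}{\rho^*}=\E[h\hat\psi]+\gamma(B+C)=\E\hat\psi^2+\frac{(B+C)^2}{1-\kappa}-\frac{B^2}2=I(q).
\]

Finally, grade zero contributes $\E[\rho^*\psi(x)]=\E[h\hat\psi]+\gamma C$ to $\dip{\rho^*}\sigma$. By~\eqref{eq:path}, grade one contributes
\[
\tfrac b2\big(\E[\rho^*x\,\xi(x)]+\ip{D\rho^*}{x\otimes x}\big)=bq\,\E[x\,\partial\rho^*]=B\gamma.
\]
The two contributions add up to $I(q)$.
\end{proof}

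\subsection{From optimal estimation to the cavity field}\label{sec:cavity}

In this subsection $q\ge0$ is a stable fixed point at $\theta$, and $\cC$ has optimal overlap $q$ at $\theta$. All conclusions hold along every sequence of parameters near $\theta$. Let $w$ be the estimator from (O1). By relabeling the vertices at random, we may assume that it is permutation-equivariant in law.

\begin{lemma}[No new directions]\label{lem:nonew}
Let $\Sigma$ be a positive semidefinite matrix of bounded trace, depending on $Y$ and on internal randomness that may be shared with $w$. Suppose an algorithm in $\cC$ outputs $\hat\Sigma$ with $\E_\theta\|\hat\Sigma-\Sigma\|_F^2\to0$. Then, with $\Pi:=\mathrm{Id}-ww^\top$,
\[
x^\top\Pi\Sigma\Pi x/n\to0\quad\text{in probability}.
\]
\end{lemma}

\begin{proof}
Under $\PP_\theta$, the estimator $q\,ww^\top+s\,\Pi\hat\Sigma\Pi$ has mean squared error
\[
m_2^2-q^2-2s\,\E[x^\top\Pi\Sigma\Pi x]/n+O(s^2)+o(1).
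\]
If $\E[x^\top\Pi\Sigma\Pi x]/n$ had a positive limit superior, a small constant $s>0$ would contradict (O2). Contiguity extends the conclusion to sequences near $\theta$.
\end{proof}

Now take an instance on $N=m+1$ vertices. A superscript $\circ$ refers to the first $m$ vertices, which also form an instance with parameter near $\theta$. Let $w^\circ$ be the estimator computed from $Y^\circ$. Let $\cG$ be the $\sigma$-field generated by $x^\circ$, $Y^\circ$ and the randomness of $w^\circ$. Choose $e_1=\pm w^\circ$ and a unit vector $e_2\perp e_1$ so that
\[
x^\circ/\sqrt N=a_1e_1+a_2e_2,\qquad a_1,a_2\ge0.
\]
The vector $a=(a_1,a_2)$ is bounded and tends to $(\sqrt q,\sqrt{m_2-q})$ in probability. Let $z_1,z_2$ be the components of the last noise row $(W_{Nj})_{j\le m}$ along $e_1,e_2$. They are independent standard Gaussians, independent of $x_N$ and $\cG$.

\begin{lemma}[Only the cavity field is visible]\label{lem:cavity}
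Let $G(x,z_1,z_2)$ be regular and satisfy $\E[G\mid\lambda\sqrt q\,x+z_1]=0$ when $x\sim\pi$. Let $u$ be a statistic in $\cC$ with $\sup_N\E u^2<\infty$. It may reuse $w^\circ$. Then
\[
\E\Big|\,\E\big[u\,G(x_N,z_1,z_2)\mid\cG\big]\Big|\to0.
\]
\end{lemma}

\begin{proof}
Clipping $u$ to $[-L,L]$ changes the left side by at most $\|u\|_2\|G\|_4\Pr(|u|>L)^{1/4}$, which is uniformly small for large $L$. So assume $|u|\le L$. Condition on $\cG$. Let $f(R)$ be the mean output of $u$ when the last row of its input is $R\in\R^m$.

\paragraph{Step 1: find the directions that $f$ uses.}
Let $R,R',R''$ be independent standard Gaussian vectors. Define
\[
\tilde f(R):=\E_{R'}f\big((R+R')/\sqrt2\big),\qquad\Sigma:=\E_R\big[\nabla\tilde f(R)\nabla\tilde f(R)^\top\big].
\]
Expand $f$ in orthonormal Hermite polynomials, in coordinates that begin with $e_1,e_2$. Then
\[
e_2^\top\Sigma e_2=\sum_\nu\nu_2\,2^{-|\nu|}\hat f_\nu^2,\qquad \Tr\Sigma=\sum_\nu|\nu|\,2^{-|\nu|}\hat f_\nu^2\le L^2.
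\]
Integration by parts gives
\[
\Sigma=\E\Big[f\big((R+R')/\sqrt2\big)\,f\big((R+R'')/\sqrt2\big)\,R'R''^\top\Big].
\]
So two calls to $u$ on simulated rows give an unbiased estimate of $\Sigma$ whose squared Frobenius norm has mean at most $L^4m^2$. Averaging $m^3$ of these meets the hypothesis of Lemma~\ref{lem:nonew} on the instance $Y^\circ$. Since $a_2$ has a positive limit, $e_2^\top\Sigma e_2\to0$ in probability.

\paragraph{Step 2: change measure.}
Let $(\lambda_N,\pi_N)$ be the parameter of the instance. The last row is a standard Gaussian vector shifted by $\lambda_Nx_N(a_1e_1+a_2e_2)$. Hence $\E[uG\mid\cG]=\E_R[f(R)\Gamma_N(R_1,R_2)]$, where
\[
\Gamma_N(z):=\sum_{x\in\cS}\pi_N(x)\,G(x,z-\lambda_Nxa)\exp\Big(\lambda_Nx\ip az-\tfrac12\lambda_N^2x^2\|a\|^2\Big).
\]
The functions $\Gamma_N$ are bounded in Gaussian $L^2$. They converge there, in probability, to the function $\Gamma$ given by the limiting values of $\lambda_N,\pi_N,a$.

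The assumption on $G$ says that $\Gamma$ is orthogonal to all functions of its first coordinate. So its Hermite expansion involves only indices with $\nu_2\ge1$. Splitting this expansion at degree $k$,
\[
|\E_R[f\Gamma]|\le L\,\|\Gamma_{\deg>k}\|_2+\|\Gamma\|_2\,\big(2^k\,e_2^\top\Sigma e_2\big)^{1/2}.
\]
Let $N\to\infty$ and then $k\to\infty$.
\end{proof}

The next lemma connects the black box $w$ to the objects of Section~\ref{sec:decomp}.

\begin{lemma}[An optimal estimator is a tree polynomial]\label{lem:ident}
If $q>0$, then $G(x_N,z_1,z_2)\rightsquigarrow G(x,\zeta_1,\zeta_2)$ for every regular $G$.
\end{lemma}

\begin{proof}
Let $w$ be the estimator on all $N$ vertices, and let $e=\pm w$ satisfy $\ip ex\ge0$. Put $s_N:=\sqrt N\,e(N)$, where $e(N)$ is the last coordinate, and $y_N:=\lambda qx_N+\sqrt q\,z_1$.

\paragraph{Step 1: the estimator satisfies the cavity equation.}
We show that
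\begin{equation}\label{eq:cavityeq}
\|\sqrt q\,s_N-\eta(y_N)\|_2\to0.
\end{equation}
Pad $w^\circ$ with a zero and apply Lemma~\ref{lem:nonew} to $\Sigma=w^\circ w^{\circ\top}$. This gives $\ip{e_1}x=\ip{e_1}e\ip ex+o_P(\sqrt N)$, so $\ip{e_1}e\to1$ in probability. Therefore, with probability tending to one, $s_N$ equals the $\cG$-measurable sign $\ip{e_1}{w^\circ}$ times
\[
u:=\sqrt N\,\sign(\ip{w^\circ}w)\,w(N).
\]
The statistic $u$ belongs to $\cC$. By exchangeability, $\E u^2\le\E s_N^2=1$ and $\E[s_Nx_N]\to\sqrt q$.

Apply Lemma~\ref{lem:cavity} to the bounded function $G=x-\eta(y)$. It gives $\E[s_N\eta(y_N)]\to\sqrt q$. Since also $\E\eta(y_N)^2\to q$, expanding the square proves~\eqref{eq:cavityeq}.

\paragraph{Step 2: contract.}
For $p\in\cT$ define
\[
\Delta(p):=\sup\,\limsup_N\Big(\E\big\|\sqrt q\,e-Z_p/\sqrt N\big\|^2\Big)^{1/2}=\sup\,\limsup_N\|\sqrt q\,s_N-Z_{p,N}\|_2,
\]
where the supremum is over sequences of parameters near $\theta$. By Lemma~\ref{lem:trees}(i), $\Delta$ is finite and $1$-Lipschitz, so it extends to $H$.

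Let $p\in\cT$ satisfy $\|p\|^2=q$. Let $\tilde z$ be the component of the last noise row along the unit vector $\tilde e\propto Z_p^\circ$. By Lemma~\ref{lem:trees}(i), $\E\|\sqrt q\,\tilde e-Z^\circ_p/\sqrt m\|^2\to0$. Hence $\sqrt q\,\tilde z-Z_{\xi(p),N}\to0$ in $L^2$, and Lemma~\ref{lem:realize} gives
\[
\eta(\lambda qx_N+\sqrt q\,\tilde z)\rightsquigarrow\mathsf Mp.
\]
Conditionally on $\cG$ and $x_N$, inequality~\eqref{eq:contract} applies to $z_1$ and $\tilde z$. It gives
\[
\big\|\eta(y_N)-\eta(\lambda qx_N+\sqrt q\,\tilde z)\big\|_2^2\le(\mu+o(1))\,q\,\E\|e_1-\tilde e\|^2\le\mu\,\Delta(p)^2+o(1).
\]
Together with~\eqref{eq:cavityeq}, this shows $\Delta(\mathsf Mp)\le\sqrt\mu\,\Delta(p)$. Letting $p\to\eta$ gives $\Delta(\eta)\le\sqrt\mu\,\Delta(\eta)$, so $\Delta(\eta)=0$.

It follows that $\sqrt q\,z_1\rightsquigarrow\xi(\eta)$. Since $a_1z_1+a_2z_2=Z_{\xi(x),N}$, we also get $z_2\rightsquigarrow\zeta_2$. Lemma~\ref{lem:realize} completes the proof.
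\end{proof}

\subsection{From tests to single vertices}

Let $J:=\Phi'\circ\Phi^{-1}$ be the Gaussian isoperimetric function, with $J(0)=J(1)=0$.

\begin{proposition}[Derivative bound]\label{prop:derivative}
Assume the hypotheses of Theorem~\ref{thm:general}. Let $A$ be a $[0,1]$-valued statistic in $\cC$, and let $\beta(t):=\E_{\theta_t}A$. Then, uniformly for bounded $t$,
\[
|\beta'(t)|\le\sqrt I\cdot\min\Big\{J(\beta(t)),\ \sqrt{\Var_{\theta_t}A}\Big\}+o(1).
\]
\end{proposition}

\begin{proof}
It suffices to treat an arbitrary bounded sequence $t=t_n$. Fix a small $\eps>0$ and let $N:=\lceil(1+\eps)n\rceil$. Extend the model to $N$ vertices, keeping the prior and the coefficient of $x_ix_j$ in each entry. As an $N$-vertex model, its parameter is near $\theta^+:=(\lambda\sqrt{1+\eps},\pi)$.

In this proof, $q,\sigma,\rho^*,g$ refer to $\theta^+$ and the direction $((1+\eps)b,\sqrt{1+\eps}\,\psi)$. Let $I_\eps$ be the corresponding value of~\eqref{eq:I}. By continuity, $I_\eps\to I$ as $\eps\to0$.

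\paragraph{Step 1: smooth the statistic.}
Let $F(Y)$ be the mean output of $A$ on the submatrix given by $n$ distinct vertices in uniformly random order. Let $F_i(Y)$ be the same mean, conditioned on avoiding vertex $i$. Then $\E F=\beta(t)$ and $\Var F\le\Var A$. We claim that, for every $Y$,
\begin{equation}\label{eq:jack}
\sum_{i=1}^N(F-F_i)^2\le\frac1{2\eps}.
\end{equation}
Let $r=n/N$, and let $\mathbf 1_i$ indicate that $i$ is chosen. With $Y$ fixed, $\Cov(A,\mathbf 1_i)=(1-r)(F-F_i)$. The covariance matrix of the indicators has norm at most $2r(1-r)$, and $A$ has variance at most $1/4$. So $\sum_i\Cov(A,\mathbf 1_i)^2\le r(1-r)/2$, which gives~\eqref{eq:jack}.

By exchangeability, $u:=\sqrt N(F-F_N)$ has $\E u^2\le1/(2\eps)$. It can be computed up to an error that vanishes in $L^2$ using $O(N^2)$ calls to $A$. Hence Lemma~\ref{lem:cavity} applies to $u$.

\paragraph{Step 2: the term $g$ does not contribute.}
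The derivative in $t$ of the log-density of $(x,Y)$ is
\[
\sum_{i\le N}\frac{\psi(x_i)}{\sqrt n+t\psi(x_i)}+\frac bn\sum_{i<j\le N}W_{ij}x_ix_j.
\]
This equals $S_\sigma+o(1)$ in $L^2$, so $\beta'(t)=\E[FS_\sigma]+o(1)$.

Suppose first that $q>0$, and let $\rho:=g_{\le d}$. The variable $Z_{\rho,N}-\E Z_{\rho,N}$ has mean zero given $\cG$, and $F_N$ is $\cG$-measurable. Since $F$ is permutation-invariant,
\begin{equation}\label{eq:local}
\E[FS_\rho]=\sqrt N\,\E\big[F\,(Z_{\rho,N}-\E Z_{\rho,N})\big]=\E\big[u\,(Z_{\rho,N}-\E Z_{\rho,N})\big].
\end{equation}
Here $\E Z_{\rho,N}\to\E g=0$. Lemma~\ref{lem:ident} lets us replace $Z_{\rho,N}$ by $g(x_N,z_1,z_2)$ at an $L^2$ cost of $\|g-g_{\le d}\|+o(1)$. Lemma~\ref{lem:cavity} gives $\E[u\,g(x_N,z_1,z_2)]\to0$. By~\eqref{eq:split},
\begin{equation}\label{eq:reduced}
\limsup_n\big|\beta'(t)-\E[FS_{\rho^*_{\le d}}]\big|\le\frac{\|g-g_{\le d}\|}{\sqrt{2\eps}}.
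\end{equation}

If $q=0$, apply~\eqref{eq:local} to $\rho=\sigma$. Then $Z_{\sigma,N}$ is within $o(1)$ in $L^2$ of a linear combination of $\psi(x_N)$ and $x_Nz_2$. Both have mean zero given $z_1$ when $x\sim\pi$. Lemma~\ref{lem:cavity} gives $\beta'(t)\to0$, as required.

\paragraph{Step 3: bound the remaining term.}
By Lemma~\ref{lem:trees}(ii) and~\eqref{eq:norms}, $S:=S_{\rho^*_{\le d}}$ converges with all moments to $\cN(0,s^2)$, where $s^2\le I_\eps$. Cauchy--Schwarz gives $|\E[FS]|\le s\sqrt{\Var A}+o(1)$.

Since $0\le F\le1$, we also have $\E[FS]\le\E(S-c)_++c\beta(t)$ for every $c\in\R$. The first term converges to its Gaussian value uniformly in $c$. Minimizing over $c$ gives $\E[FS]\le sJ(\beta(t))+o(1)$, and the same holds for $-S$. Insert these bounds in~\eqref{eq:reduced}, and let $d\to\infty$ and then $\eps\to0$.
\end{proof}

\subsection{From an estimator to an optimal statistic}

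\begin{proposition}[An optimal statistic]\label{prop:statistic}
Assume the hypotheses of Theorem~\ref{thm:general}, with $q>0$. For every $\tau>0$ there are a statistic $T$ in $\cC$ and an element $\varrho\in\cT$ such that
\[
\limsup_n\E_\theta|T-S_\varrho|\le\tau,\qquad\dip\varrho\varrho\le I+\tau,\qquad|\dip\varrho\sigma-I|\le\tau.
\]
\end{proposition}

\begin{proof}
Fix a small $\eps>0$. Let $U$ be a set of $k=\lfloor\eps n\rfloor$ vertices, and let $m=n-k$. The instance on $U^c$ has parameter $(\lambda\sqrt{1-\eps}+O(1/n),\pi)$.

For the rest of this proof we write $\lambda$ for $\lambda\sqrt{1-\eps}$, and we evaluate all objects of Section~\ref{sec:decomp} at this value, in direction $\delta$. The element $\sigma$ and the form $\dip\cdot\cdot$ do not depend on $\lambda$. Let $I_\eps$ be the resulting value of~\eqref{eq:I}, so that $I_\eps\to I$ as $\eps\to0$. Each entry $Y_{ij}$ now has signal $(\lambda+O(1/n))\,x_ix_j/\sqrt m$.

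\paragraph{Step 1: the statistic for one split.}
Compute $w$ from the instance on $U^c$. Let $\cG$ be generated by that instance, its spike and the randomness of $w$. For $i\in U$, put
\[
\hat y_i:=\sqrt q\sum_{j\notin U}Y_{ij}\,w(j)=a\,x_i+\sqrt q\,z_i.
\]
Here $a$ is bounded and $\cG$-measurable, and $|a|\to\lambda q$ in probability. Given $\cG$, the pairs $(x_i,z_i)$ are i.i.d.\ with law $\pi\otimes\cN(0,1)$. Define
\begin{align*}
P&:=h-2\lambda\gamma\eta^2-\frac\gamma q\,\chi,\\
V&:=\avg_{i\in U}P(\hat y_i)+\frac\gamma q\avg_{i\ne j\in U}\sqrt m\,Y_{ij}\,\eta(\hat y_i)\eta(\hat y_j),\\
f(a)&:=\E P(ax+\sqrt qz)+\frac{\lambda\gamma}q\big(\E[x\,\eta(ax+\sqrt qz)]\big)^2.
\end{align*}
Then $\E[V\mid\cG]=f(a)+O(1/n)$. Our statistic is
\[
T_U:=\sqrt n\,\big(V-f(\hat a)\big),\qquad\hat a:=\Big(\big(\avg_{i\in U}\hat y_i^2-q\big)_+/m_2\Big)^{1/2}.
\]

We may assume $a\ge0$. If $\pi$ is not symmetric, choose an odd $r$ with $\E x^r\neq0$. The average of the $r$th Hermite polynomial of $\hat y_i/\sqrt q$ then reveals the sign of $a$ with probability tending to one, and the algorithm flips $w$ if necessary. If $\pi$ is symmetric and $\psi$ is even, then $\eta$ is odd and $P$ is even, so $T_U$ does not depend on the sign of $w$.

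The choice of $P$ makes $f$ stationary at $\lambda q$. Indeed, using $\E[\eta\chi']=q(1+\kappa)$,
\[
f'(\lambda q)=\gamma(1-\kappa)-4\lambda^2\gamma\,\E[\eta^2v]-\gamma(1+\kappa)+2\lambda^2\gamma\,\E[v^2+\eta^2v]=0.
\]
Since $a\to\lambda q$ and $\hat a-a=O_P(n^{-1/2})$, it follows that $\sqrt n\,(f(\hat a)-f(a))\to0$ in probability.

\paragraph{Step 2: compare with tree polynomials.}
The signal part of the edge average in $V$ is a multiple of $(\avg_ix_i\eta(\hat y_i))^2+O(1/n)$. Linearize it around its conditional mean, and put $G(x,y):=P(y)+2\lambda\gamma\,x\,\eta(y)$. This gives
\begin{equation}\label{eq:TU}
\begin{split}
T_U={}&\sqrt n\avg_{i\in U}\Big(G(x_i,\hat y_i)-\E[G(x_i,\hat y_i)\mid\cG]\Big)\\
&+\frac\gamma q\sqrt{nm}\avg_{i\ne j\in U}W_{ij}\,\eta(\hat y_i)\eta(\hat y_j)+o_P(1).
\end{split}
\end{equation}
By Lemma~\ref{lem:trees}(iv), $\eta\diamond\eta=\chi-\lambda q\,\eta\cdot(x-\eta)$. Therefore
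\begin{equation}\label{eq:recombine}
G+\frac\gamma q\,\eta\diamond\eta=\rho^*.
\end{equation}

Let $\rho:=G_{\le d}$ and $p:=\eta_{\le d}$. For $i\in U$, let $Z^U_{\rho,i}$ be the tree polynomial whose non-root vertices lie in $U^c$, normalized by powers of $m$. Let $Z^U_{p,ij}$ be the product $Z^U_{p,i}Z^U_{p,j}$ restricted to pairs of disjoint embeddings. Define
\[
M_U:=\sqrt n\avg_{i\in U}\big(Z^U_{\rho,i}-\E\rho\big)+\frac\gamma q\sqrt{nm}\avg_{i\neq j\in U}W_{ij}Z^U_{p,ij}.
\]
We claim that $T_U-M_U$ is the sum of an $o_P(1)$ term and a term of $L^2$ norm
\begin{equation}\label{eq:error}
O_\eps\big(\|G-\rho\|+\|\eta-p\|\big)+o(1).
\end{equation}

Lemma~\ref{lem:ident}, applied on $U^c\cup\{i\}$, gives $G(x_i,\hat y_i)\rightsquigarrow G$ and $\eta(\hat y_i)\rightsquigarrow\eta$. The vertex terms of~\eqref{eq:TU} and of $M_U$ are i.i.d.\ and centered given $\cG$. So their difference obeys~\eqref{eq:error}.

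The variables $W_{ij}$ inside $U$ are independent of their coefficients. For the edge terms it therefore suffices to bound $\|\eta(\hat y_i)\eta(\hat y_j)-Z^U_{p,ij}\|_2$. By Lemma~\ref{lem:disjoint}, we may replace $Z^U_{p,ij}$ with $Z^U_{p,i}Z^U_{p,j}$. The quantities at $i$ and at $j$ are independent given $\cG$. The function $\eta$ is bounded, and $\E[(Z^U_{p,i})^2\mid\cG]\to\|p\|^2\le q$ in $L^2$ by Lemma~\ref{lem:trees}(i). Replacing one factor at a time proves the claim.

\paragraph{Step 3: average over splits.}
Let $U$ be uniformly random. A fixed embedding of a tree of grade $j$ appears in the vertex term of $M_U$ with probability $(1+o(1))\,\eps(1-\eps)^j$. A fixed embedding of a grafted tree of grade $j$ appears in the edge term with probability $(1+o(1))\,\eps^2(1-\eps)^{j-1}$. In both cases its averaged coefficient is $(1+o(1))(1-\eps)^{j/2}n^{-(j+1)/2}$. Hence, in $L^2$,
\[
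\E_UM_U=S_\varrho+o(1),\qquad\varrho:=\sum_j(1-\eps)^{j/2}\Big(\rho+\frac\gamma q\,p\diamond p\Big)_j.
\]

Let $T$ be the average, over $n$ independent choices of $U$, of $T_U$ clipped to $[-L,L]$. The clipped variable differs from $M_U$ in $L^1$ by at most
\[
\E\min\{|T_U-M_U|,2L\}+\E M_U^2/L,
\]
and $\E M_U^2$ is bounded in $n$. Taking $d$ and then $L$ large makes $\limsup_n\E|T-S_\varrho|\le\tau$.

By~\eqref{eq:recombine}, the element $\rho+\frac\gamma q\,p\diamond p$ agrees with $\rho^*$ in grades up to $d$. By Lemma~\ref{lem:trees}(ii) and (iii), its grade-$j$ part has $\dip\cdot\cdot$-norm bounded by a polynomial in $j$, uniformly in $d$. Dominated convergence and Lemma~\ref{lem:decomp} give
\[
\lim_{d\to\infty}\dip\varrho\varrho=\sum_j(1-\eps)^j\dip{\rho^*_j}{\rho^*_j}\le I_\eps.
\]
For $d\ge1$ they also give $\dip\varrho\sigma=I_\eps-(1-\sqrt{1-\eps})\,bq\gamma$. Choosing $\eps$ small at the outset finishes the proof.
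\end{proof}

\section{Computational Cram\'er--Rao Bound}\label{sec:general}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We prove the two lower bounds first.

\paragraph{No test beats $\phi_I$.}
Given a test $A$ and a small $\tau>0$, apply Proposition~\ref{prop:derivative} to $\tau+(1-2\tau)A$. Its mean $\beta$ lies in $[\tau,1-\tau]$, where $J$ is bounded below. So, uniformly for $t\in[0,1]$,
\[
\frac d{dt}\Phi^{-1}(\beta(t))=\frac{\beta'(t)}{J(\beta(t))}\le\sqrt I+o(1).
\]
Integrating gives $\beta(1)\le\phi_I(\beta(0))+o(1)$. Now let $\tau\to0$, using the uniform continuity of $\phi_I$.

\paragraph{Part (ii).}
We follow the proof of the van Trees inequality~\cite{GL}. Clip $\hat t$ to $[-K,K]$, which can only reduce its error. Let $\beta(t)$ and $s(t)$ be its mean and standard deviation. After rescaling, Proposition~\ref{prop:derivative} gives $|\beta'|\le\sqrt I\,s+o(1)$.

Let $\omega(t):=\frac{15}{16K}(1-t^2/K^2)^2$. This is a probability density on $[-K,K]$ that vanishes at the endpoints, and $\int(\omega')^2/\omega=10/K^2$. Integration by parts and Cauchy--Schwarz give
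\[
1=\int\omega\beta'+\int\omega'\cdot(\beta-t)\le\Big(I+\frac{10}{K^2}\Big)^{1/2}\Big(\int\omega\cdot\big(s^2+(\beta-t)^2\big)\Big)^{1/2}+o(1).
\]
The last integral is at most $\sup_{|t|\le K}\E_{\theta_t}(\hat t-t)^2$.

\paragraph{The bounds are attained.}
If $I=0$, a coin flip attains $\phi_I$. Otherwise $q>0$, and we take $T$ and $\varrho$ from Proposition~\ref{prop:statistic}. Under $\PP_\theta$, the log-likelihood ratio of $(x,Y)$ at $\theta_t$ is
\[
tS_\sigma-\tfrac12t^2\dip\sigma\sigma+o_P(1).
\]
By Lemma~\ref{lem:trees}(ii) and Le Cam's third lemma~\cite{vdV}, $S_\varrho$ converges to $\cN(t\dip\varrho\sigma,\dip\varrho\varrho)$ under $\theta_{t_n}$ whenever $t_n\to t$. The variance is at most $I+\tau$ and at least $(I-\tau)^2/\dip\sigma\sigma$. By Markov's inequality and contiguity, $|T-S_\varrho|\le\sqrt\tau$ except with probability $O_K(\tau^{1/4})+o(1)$, uniformly for $|t|\le K$.

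As $\tau\to0$, thresholding $T$ therefore approaches $\phi_I$, which completes (i). For (iii), let $\hat t$ be $T/I$ clipped to $[-K,K]$. Its loss is bounded and is at most $(T/I-t)^2$, so its limiting risk is at most $1/I$ plus a term that vanishes with $\tau$.
\end{proof}

\section{Application to Unrestricted and Polynomial-Time Algorithms}\label{sec:app}

We now prove Theorem~\ref{thm:main}. We use two known results, stated in our normalization.
\begin{itemize}
\item \textbf{Bayes estimation}~\cite[Theorems 1 and 2]{LM}. The function $\lambda\mapsto\lambda^2\max_q\int_0^q(\Psi(s)-s)\,ds$ is differentiable outside a countable set. At each point of differentiability, $\qI$ is unique and the minimum mean squared error for $xx^\top/n$ tends to $m_2^2-\qI^2$. Moreover, a posterior sample $x'$ satisfies $(\ip x{x'}/n)^2\to\qI^2$ in $L^2$.
\item \textbf{State evolution}~\cite{BM,MV}; see also~\cite[Section 1.1]{FJSW}. If $\qA>0$, then $k$ iterations of AMP produce a unit vector $w$ with $\ip wx^2/n\to q_k$ in probability, where $q_k\to\qA$ as $k\to\infty$. A spectral initialization is used when $\E x=0$.
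\end{itemize}
The second result is usually stated for a matrix with a diagonal. Appending a diagonal of independent noise to our $Y$ gives a law contiguous to that model, so the result carries over.

\subsection{Stability at almost every signal strength}

The value $\Psi(q)$ is a function $\bar\Psi(s)$ of $s=\lambda^2q$ alone, smooth for $s>0$. A positive fixed point satisfies $\lambda^2=s/\bar\Psi(s)$. It has $\mu=1$ exactly when $s$ is a critical point of $s/\bar\Psi(s)$. By Sard's theorem this happens only for a null set of $\lambda$. We exclude that set, the value $\lambda=1/m_2$, and the countable set above.

For every remaining $\lambda$, all fixed points have $\mu\ne1$. So there are finitely many, each continues uniquely to nearby $\lambda'$, and no others appear. Both $\qA$ and $\qI$ have $\mu\le1$, hence both are stable. The point $\qA$ follows its branch. So does $\qI$, because it is the unique maximizer at $\lambda$. In particular the maximum is differentiable at all nearby $\lambda'$.

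\subsection{Verifying the optimal overlap}

\paragraph{Polynomial time.}
Condition (O2) is Conjecture~\ref{conj}. Condition (O1) is trivial if $\qA=0$. Otherwise it holds for AMP with a slowly growing number of iterations. A uniform algorithm can choose the best number $k\le\log n$ by simulating the model.

\paragraph{All algorithms.}
Condition (O2) is the formula for the Bayes error. For (O1), assume $q=\qI>0$, and let $w$ be a top eigenvector of $M:=\E[xx^\top\mid Y]/n$. Concentration of the overlap gives $\|M\|_F^2\to q^2$ and $x^\top Mx/n\to q^2$ in probability. It suffices to show that the top eigenvalue tends to $q$. Then $\|M-q\,ww^\top\|_F\to0$, and so $\ip wx^2/n\to q$.

We use a standard compactness argument. Fix any sequence of observations along which two independent posterior samples satisfy $|\ip x{x'}|/n\to q$ in probability. Write $x/\sqrt n$ in the eigenbasis of $M$, ordered by decreasing eigenvalue. Along a subsequence, its coordinates converge jointly in law to those of a bounded random vector $\mathbf h\in\ell^2$. Since $\Tr M$ is bounded, the coordinates beyond the $k$th contribute $O(1/k)$ to the overlap in mean square.

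Hence two independent copies satisfy $|\ip{\mathbf h}{\mathbf h'}|=q$ almost surely. By continuity this holds for every pair of points in the support, including equal points. Equality in Cauchy--Schwarz then forces the support into $\{\pm\mathbf h_0\}$, where $\|\mathbf h_0\|^2=q$. So the top eigenvalue tends to $q$.

\subsection{Completing the proof}

Theorem~\ref{thm:general} now gives part (b) and the ROC curve in part (a). The likelihood ratio $L$ of $Y$ satisfies
\[
\E_{\theta_0}(L-c)_+=\sup_A\big[\PP_{\theta_1}(A=1)-c\,\PP_{\theta_0}(A=1)\big]\qquad(c\ge0).
\]
The right side converges to its value for a Gaussian shift by $\sqrt{I(\qI)}$. Pointwise convergence of these convex functions of $c$ implies convergence of $L$ in law, which finishes (a).

For (c), first suppose $\qA=0$, so that $I(\qA)=0$. In direction $(1,0)$, equation~\eqref{eq:norms} gives $I(\qI)\ge\E\chi^2/4$. This is positive because $\chi$ is continuous and unbounded.

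Otherwise take $b=0$ and a nonzero admissible $\psi$ satisfying the single linear condition $\E[\eta\hat\psi']=0$ at $\qA$. Then $I(\qA)$ equals $\E\hat\psi^2$ at $\qA$, while $I(\qI)$ is at least $\E\hat\psi^2$ at $\qI$. Up to scaling, the first channel is obtained from the second by adding independent Gaussian noise. By Jensen's inequality the second value is strictly larger, unless $\hat\psi\equiv0$ at $\qI$. That would force $\psi=0$, because the functions $y\mapsto e^{\lambda xy}$, for $x\in\cS$, are linearly independent. \qed

\appendix

\section{Tree Polynomials}\label{app}

The inner product of two Wick products is a sum over matchings of their factors. By induction on the depth,
\begin{equation}\label{eq:iso}
\ip{[\alpha]}{[\alpha']}=\sum_{\iota}\prod_a\E_\pi\big[f_af'_{\iota(a)}\big],
\end{equation}
where $\iota$ ranges over root-preserving isomorphisms from $\alpha$ to $\alpha'$. This shows that different grades are orthogonal.

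Two embedded trees are uncorrelated unless they have the same edges. So, under the prior $\pi$, $\E[Z_{\alpha,i}Z_{\alpha',i}]$ equals~\eqref{eq:iso} times a factor depending only on $n$ and the grade. A combination of trees that vanishes in $H$ therefore has a vanishing polynomial, and $Z_\rho$ is well defined.

\begin{proof}[Proof of Lemma~\ref{lem:trees}]
\textbf{Moments at one root.} Expand a product of polynomials $Z_{\alpha,i}$ with $E$ edges in total. A tuple of embeddings has nonzero mean only if every edge of its union is covered at least twice. The union is connected and contains $i$, so it has at most $E/2$ other vertices. The normalization is $n^{-E/2}$. Thus only unions that are trees, with each edge covered exactly twice, contribute to the limit.

In such a union, each edge at $i$ is covered by two branches from different factors. No other branch can reach the edges below it, so these two branches have the same image. Summing over the pairings of branches and using~\eqref{eq:iso} gives Wick's formula for the expectation of the corresponding product of the $[\alpha]$. This proves convergence of moments. Expanding the square then shows that $Z_{\rho,i}Z_{\rho',i}-Z_{\rho\rho',i}\to0$ in $L^2$.

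\textbf{Moments of sums.} Expand a product of statistics $S_\alpha$ with $V$ vertices in total. The normalization is $n^{-V/2}$. If a vertex is covered only once, the mean is zero: either an incident edge is covered once, or the tree is a single centered vertex. So only tuples that cover every vertex exactly twice contribute to the limit.

Two trees that share a vertex must then share all edges at that vertex. By connectivity they have the same image. The limiting moments are therefore Gaussian. For single vertices the covariance is $\Cov(\rho,\rho')$. For other trees it is the sum in~\eqref{eq:iso} taken over \emph{all} isomorphisms.

The tensor $D^\ell[\alpha]$ is a sum over the vertices at depth $\ell$. Each term lists the $\ell+1$ pieces that remain after deleting the edges on the path from the root to that vertex. An isomorphism that places the two roots at distance $\ell$ consists of one such path in each tree, together with root-preserving isomorphisms of the pieces in reverse order. This proves~\eqref{eq:path}.

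Matching the pieces in the same order instead gives $\sum_{\ell\ge1}\|D^\ell\rho\|^2=j\|\rho\|^2$ on $\cT_j$. Hence $\dip\rho\rho\le(j+1)\|\rho\|^2$, which completes (ii). The last claim of (i) follows as well, since in $L^2$
\[
\|Z_\rho\|^2/n=\E Z_{\rho^2,1}+S_{\rho^2}/\sqrt n+o(1).
\]

\textbf{Grafts and derivatives.} The two grafts of a pair of trees give the same unrooted tree, so they have the same statistic $S$. Grafting $\varphi'$ adds a factor $\xi(\varphi')$ to a Wick product. On Wick products of order $k$ this operation has norm $\sqrt{k+1}\,\|\varphi'\|$, and $k\le j$ on $\cT_j$. This proves (iii).

The identities in (iv) hold for $G=f(x)\,\wick{\xi(\varphi)^k}$ by multilinearity and the relation
\[
\wick{\xi(\varphi)^k\xi(\varphi')}=\xi(\varphi')\,\wick{\xi(\varphi)^k}-k\ip\varphi{\varphi'}\,\wick{\xi(\varphi)^{k-1}}.
\]
For regular $G$, sum the Hermite expansion, which converges in $L^2$ together with its derivative.
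\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:realize}]
The vector $(z_1,\dots,z_k)$ is exactly Gaussian and the prior converges. By approximation in $L^2$, we may therefore assume that $G$ is a polynomial in its Gaussian arguments.

Choose $p_a\in\cT$ close to $\varphi_a$. Then $z_a-Z_{\xi(p_a),n}$ is small in $L^2$. Its limiting higher moments are bounded uniformly in the choice of $p_a$, because $\xi(p_a)$ is Gaussian. By interpolation it is small in every fixed $L^r$. So we may replace each $z_a$ in $G$ by $Z_{\xi(p_a),n}$, at a cost that vanishes as $p_a\to\varphi_a$.

By Lemma~\ref{lem:trees}(i), the result is within $o(1)$ in $L^2$ of $Z_{\rho,n}$, where $\rho=G(x,\xi(p_1),\dots,\xi(p_k))$. Finally, $\rho\to G(x,\xi(\varphi_1),\dots,\xi(\varphi_k))$ as $p_a\to\varphi_a$.
\end{proof}

\begin{lemma}[Disjoint embeddings]\label{lem:disjoint}
In the notation of Proposition~\ref{prop:statistic}, $\|Z^U_{p,i}Z^U_{p,j}-Z^U_{p,ij}\|_2^2=O(1/n)$ for $i\ne j$ in $U$.
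\end{lemma}

\begin{proof}
The difference is a sum over pairs of embeddings that share a non-root vertex. Its second moment involves four embeddings, with $E$ edges in total. A tuple has nonzero mean only if its union has at most $E/2$ edges. The union is connected and contains both $i$ and $j$, so it has at most $E/2-1$ other vertices. The normalization is $m^{-E/2}$.
\end{proof}

\end{document}
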